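\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\mc}{\mathcal}
\newcommand{\htop}{h_{\operatorname{top}}}

\title{On zero entropy and periodicity of random substitution subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mitchell's theorem that a primitive random substitution subshift has zero topological entropy exactly when it is generated by a deterministic substitution.
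The proof consists of exchanging two realisations of one letter, and uses no letter frequencies, splitting pairs or marginals.
It also gives a stronger conclusion: if the entropy is zero, then either the random substitution is already deterministic or its subshift is a single periodic orbit.
In addition, we shorten the proof of Mitchell's theorem that inflation word entropy equals topological entropy for primitive random substitutions of constant length.
\end{abstract}

\maketitle

\section{Introduction}

The most basic measure of disorder in a subshift $X$ is the number $p_X(n)$ of words of length $n$ that occur in it.
The exponential growth rate of this number,
\[
    \htop(X) = \lim_{n \to \infty} \frac{1}{n} \log p_X(n),
\]
is the \emph{topological entropy} of $X$.
For a subshift generated by a deterministic substitution it vanishes, because $p_X$ grows at most quadratically \cite{ELR,pansiot}.
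A random substitution offers each letter a finite choice of images, and one expects these choices to produce positive entropy.
They can fail to do so, since different choices may spell out the same word.

Rust and Spindeler \cite{rust-spindeler} asked whether every primitive random substitution subshift of zero entropy is generated by a deterministic substitution.
The main theorem of Mitchell's paper \cite{mitchell} says that it is.
The proof there rests on a criterion from \cite[Theorem~32 and Corollary~34]{rust-spindeler}: the entropy is positive if some letter of positive frequency has a \emph{splitting pair}, that is, two images of which the shorter is not both a prefix and a suffix of the longer.
Primitivity provides a sequence in which all letters have positive frequency.
Mitchell applies the criterion to every power of the random substitution, and deduces that always choosing the longest image gives a primitive deterministic substitution with the same language.

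In Section~\ref{S:positivity}, we replace this chain of arguments with one observation.
If a letter has two images $u \neq v$, then we may use $u$ at one occurrence of the letter and $v$ at a later one, or the other way round.
The resulting words $uyv$ and $vyu$ have the same length.
If they always differ, then independent exchanges produce exponentially many words of a common length.
If they agree, then $y$ is periodic, and primitivity lets us place any word of the language inside $y$.
Thus a primitive random substitution of zero entropy is itself deterministic unless its subshift is one periodic orbit (Theorem~\ref{THM:periodic}).
To our knowledge, this dichotomy has not been stated before.
Mitchell's theorem follows at once, as does a necessary and sufficient condition for positive entropy in terms of words of a single length.

Counting independent binary choices is also the idea behind the criterion of Rust and Spindeler, and exchanges of images of a letter appear, for another purpose, in the shuffle groups of Fokkink, Rust and Salo \cite{fokkink-rust-salo}.
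The passage from a word equation to periodicity is a standard step in combinatorics on words, going back to Lyndon and Sch\"utzenberger \cite{lyndon-schutzenberger}.
We use no result from these papers.

A second theorem of \cite{mitchell} identifies the topological entropy of a primitive random substitution of constant length with its \emph{inflation word entropy}.
Gohlke \cite{gohlke} had proved this for compatible random substitutions, and Gohlke and Mitchell \cite{gohlke-mitchell} later treated both classes in a common geometric setting.
In Section~\ref{S:inflation}, we give a short proof of the constant length theorem.

\section{Random substitutions and primitivity}

\subsection{Notation}

Let $\mc A$ be a finite alphabet and $\mc A^+$ the set of non-empty finite words over it.
The length of a word $u$ is $|u|$, and the cardinality of a set $B$ is $\# B$.
A word \emph{contains} $w$ if $w$ occurs in it as a block of consecutive letters.
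A \emph{subshift} is a closed, shift-invariant subset $X$ of $\mc A^{\Z}$.
We write $\mc L(X)$ for the set of words occurring in elements of $X$, and $p_X(n)$ for the number of these of length $n$.
The function $p_X$ is non-decreasing.
For $t \in \mc A^+$, we write $t^{\Z}$ for the periodic sequence $\cdots ttt \cdots$.

\subsection{Random substitutions}

The probabilities attached to a random substitution do not affect its subshift, so we leave them out of the definition.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to each $a \in \mc A$ a non-empty finite set $\vartheta(a) \subseteq \mc A^+$.
It is \emph{deterministic} if each $\vartheta(a)$ has one element, and of \emph{constant length} $\ell \geq 2$ if every word in every $\vartheta(a)$ has length $\ell$.
\end{definition}

For a word $w = w_1 \cdots w_n$, let $\vartheta(w)$ be the set of all concatenations $s_1 \cdots s_n$ with $s_i \in \vartheta(w_i)$.
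Put $\vartheta^0(w) = \{w\}$ and $\vartheta^{k+1}(w) = \bigcup_{s \in \vartheta^k(w)} \vartheta(s)$.
The elements of $\vartheta^k(w)$, called its \emph{realisations}, are then the concatenations $s_1 \cdots s_n$ with $s_i \in \vartheta^k(w_i)$.

\begin{definition}
A word is \emph{legal} if it is contained in a realisation of $\vartheta^k(a)$ for some $k \geq 1$ and $a \in \mc A$.
The subshift $X_\vartheta$ consists of the sequences in $\mc A^{\Z}$ in which only legal words occur.
\end{definition}

Note that if $w$ is legal, then so is every realisation of $\vartheta^k(w)$.

\subsection{Primitive random substitutions}

As in \cite{mitchell}, we include non-emptiness of the subshift in the definition of primitivity.

\begin{definition}\label{DEF:primitive}
A random substitution $\vartheta$ is \emph{primitive} if $X_\vartheta \neq \varnothing$ and there is a $K \in \N$ such that, for all $a,b \in \mc A$, some realisation of $\vartheta^K(b)$ contains $a$.
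\end{definition}

In particular, all letters are then legal.
The next lemma is standard.

\begin{lemma}\label{LEM:primitive}
Let $\vartheta$ be primitive and let $w$ be legal.
For all sufficiently large $k$ and all $b \in \mc A$, some realisation of $\vartheta^k(b)$ contains $w$.
Consequently, $\mc L(X_\vartheta)$ is the set of legal words.
\end{lemma}

\begin{proof}
Suppose that $w$ occurs in a realisation of $\vartheta^m(a)$, and let $k \geq K+m$.
Any letter of any realisation of $\vartheta^{k-K-m}(b)$ can produce $a$ in $K$ further steps, and then $w$ in $m$ more.
For the second claim, take $x \in X_\vartheta$ and replace each $x_i$ by a realisation of $\vartheta^k(x_i)$ containing $w$.
The resulting sequence lies in $X_\vartheta$.
\end{proof}

\section{Zero topological entropy}\label{S:positivity}

Our aim in this section is the following characterisation.

\begin{theorem}[{\cite[Theorem~3.1]{mitchell}}]\label{THM:main}
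For a primitive random substitution $\vartheta$, the following are equivalent:
\begin{enumerate}[(i)]
    \item $\htop(X_\vartheta) = 0$;
    \item $X_\vartheta$ is the subshift of a primitive deterministic substitution;
    \item $X_\vartheta$ is the subshift of a deterministic substitution.
\end{enumerate}
\end{theorem}

The content of the theorem is that (i) implies (ii).
If $\vartheta$ is deterministic, there is nothing to prove.
If it is not, then much more is true.

\begin{theorem}\label{THM:periodic}
Let $\vartheta$ be a primitive random substitution with $\htop(X_\vartheta) = 0$.
Suppose that a letter $a$ has distinct realisations $u,v \in \vartheta(a)$, where $|u| \leq |v|$.
Then $v = ut$ for a non-empty word $t$, and $X_\vartheta$ is the shift orbit of $t^{\Z}$.
\end{theorem}

\begin{proof}
Let $w$ be any legal word.
By Lemma~\ref{LEM:primitive}, there is a $k$ such that, for every letter $b$, some realisation of $\vartheta^{k-1}(b)$ contains $a$ and some realisation of $\vartheta^k(b)$ contains $w$.
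Apply $\vartheta^k$ to a legal three-letter word $bcd$, in such a way that $c$ produces $w$, while $b$ and $d$ each produce an $a$ after $k-1$ steps.
In the last step, send these two copies of $a$ to $u$ and $v$, in either order, keeping all other choices fixed.
This gives a pair of realisations of $\vartheta^k(bcd)$ of the form
\begin{equation}\label{EQ:pair}
    \alpha\, u\, y\, v\, \beta \qquad \text{and} \qquad \alpha\, v\, y\, u\, \beta, \qquad \text{where $y$ contains $w$.}
\end{equation}
The two words have equal length.
Fix one such pair for each $bcd$, and let $C$ be the greatest of their lengths.

Suppose that every one of these pairs consists of two different words.
Cut a legal word of length $3n$ into $n$ three-letter blocks, and replace each block by either member of its pair.
We obtain $2^n$ distinct legal words of one common length, which is at most $Cn$.
Hence $p_{X_\vartheta}(Cn) \geq 2^n$ for all $n$, which contradicts $\htop(X_\vartheta) = 0$.

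Therefore $uyv = vyu$ for some $y$ containing $w$.
Since $u \neq v$ and $|u| \leq |v|$, this gives $v = ut$ for a non-empty word $t$, which depends only on $u$ and $v$.
Cancelling $u$ leaves $yv = tyu$.
So $y$ is a prefix of $ty$, hence of $t^j y$ for every $j$, and hence of a power of $t$.
We have shown that every legal word $w$ occurs in $t^{\Z}$.
Thus $X_\vartheta$ is a non-empty invariant subset of the finite orbit of $t^{\Z}$, and so equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Assume (i).
If $\vartheta$ is deterministic, then (ii) holds.
Otherwise, $X_\vartheta$ is the orbit of some $t^{\Z}$ by Theorem~\ref{THM:periodic}.
This orbit is the subshift of the substitution that sends every letter to $tt$, which is primitive because every letter is legal and so occurs in $t$.
Thus (i) implies (ii), and (ii) trivially implies (iii).
Finally, (iii) implies (i) by the classical fact that a deterministic substitution has $O(n^2)$ legal words of length $n$ \cite{ELR,pansiot}.
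(Remark~\ref{REM:deterministic} gives a direct proof that (ii) implies (i).)
\end{proof}

\begin{remark}
The proof in \cite{mitchell} also shows that, when the entropy is zero, $X_\vartheta = X_\theta$ for the substitution $\theta$ that sends each letter to its longest realisation.
We recover this too.
Assume that $\vartheta$ is not deterministic.
By Theorem~\ref{THM:periodic}, every word in $\vartheta(a)$ is a prefix of $\theta(a)$, so $\theta$ inherits primitivity from $\vartheta$.
Hence $X_\theta$ is a non-empty subshift of the single orbit $X_\vartheta$, and the two are equal.
\end{remark}

Theorem~\ref{THM:periodic} shows that any one pair of realisations can be used to decide whether the entropy is positive, without passing to powers of $\vartheta$.

\begin{corollary}\label{COR:test}
Let $\vartheta$ be primitive, and let $u,v \in \vartheta(a)$ be distinct, with $r = |v| - |u| \geq 0$.
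Then $\htop(X_\vartheta) > 0$ if and only if $r = 0$ or some legal word of length $r+1$ has different first and last letters.
\end{corollary}

\begin{proof}
If the entropy is zero, then $r = |t| \geq 1$ and all legal words occur in $t^{\Z}$, so neither condition holds.
Conversely, if neither holds, then every element of $X_\vartheta$ has period $r \geq 1$, so $X_\vartheta$ is finite.
\end{proof}

\begin{example}
Consider the primitive random substitutions
\[
    \vartheta_1 \colon a \mapsto \{a, aba\}, \ b \mapsto \{bab\}
    \qquad \text{and} \qquad
    \vartheta_2 \colon a \mapsto \{a, aba\}, \ b \mapsto \{a\}.
\]
Neither has a splitting pair, and $r = 2$ for both.
The first, taken from \cite{mitchell}, has only alternating legal words, and its subshift is the orbit of $(ba)^{\Z}$.
For the second, $aab$ is legal because $aaaba \in \vartheta_2(aba)$, so $\htop(X_{\vartheta_2}) > 0$.
\end{example}

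A random substitution has \emph{unique realisation paths} if, for every legal word $w_1 \cdots w_n$ and every $k$, different choices of $s_i \in \vartheta^k(w_i)$ give different words $s_1 \cdots s_n$.
The following is \cite[Proposition~3.6]{mitchell}, where it is deduced from the bounds on measure theoretic entropy in \cite{GMRS}.

\begin{corollary}
A primitive random substitution that has unique realisation paths and is not deterministic generates a subshift of positive topological entropy.
\end{corollary}

\begin{proof}
The two words in \eqref{EQ:pair} use different realisations of $\vartheta^k(b)$, so they differ for every legal $bcd$.
The count following \eqref{EQ:pair} gives $\htop(X_\vartheta) \geq (\log 2)/C$.
\end{proof}

\section{Entropy in the constant length case}\label{S:inflation}

\subsection{Growth of the number of realisations}

For $\vartheta$ of constant length $\ell$, put
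\[
    q_m(a) = \ell^{-m} \log \# \vartheta^m(a).
\]
The limit of $q_m(a)$ as $m \to \infty$, if it exists, is the \emph{inflation word entropy} of type $a$.

\begin{theorem}[{\cite[Theorem~4.1]{mitchell}}]\label{THM:inflation}
If $\vartheta$ is primitive and of constant length, then $q_m(a) \to \htop(X_\vartheta)$ as $m \to \infty$, for every $a \in \mc A$.
\end{theorem}

\subsection{Proof of Theorem~\ref{THM:inflation}}

We keep one idea from \cite{mitchell}, which is to expand a letter into a word with one best letter and to treat all the other letters as worst.
There it is applied to a family of optimally chosen words, and the resulting inequality is iterated and summed.
We apply it directly to the numbers $q_m(a)$, so that one limit suffices.
We also need only the crudest form of the covering bounds in \cite{gohlke,mitchell}.

\begin{lemma}\label{LEM:cover}
Let $\vartheta$ be primitive, let $\mc I_m = \bigcup_{a \in \mc A} \vartheta^m(a)$, and let $r_m$ be the least length of a word in $\mc I_m$.
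Then $\htop(X_\vartheta) \leq r_m^{-1} \log \# \mc I_m$ for every $m \in \N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LEM:primitive}, every legal word occurs in a concatenation of words from $\mc I_m$.
One of length $n r_m$ is therefore determined by $n+1$ words from $\mc I_m$ and a starting position in the first of them.
So $p_{X_\vartheta}(n r_m) \leq R_m (\# \mc I_m)^{n+1}$, where $R_m$ is the greatest length of a word in $\mc I_m$.
Take logarithms, divide by $n r_m$ and let $n \to \infty$.
\end{proof}

\begin{remark}\label{REM:deterministic}
If $\vartheta$ is primitive and deterministic, then $\# \mc I_m \leq \# \mc A$, while $r_m \to \infty$ by Lemma~\ref{LEM:primitive}.
Lemma~\ref{LEM:cover} then gives $\htop(X_\vartheta) = 0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{THM:inflation}]
Write $h = \htop(X_\vartheta)$.
The realisations of $\vartheta^m(a)$ are legal words of length $\ell^m$, so $\limsup_m q_m(a) \leq h$.
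It remains to show that the finite number $\mu = \liminf_m \min_a q_m(a)$ is at least $h$.

Lemma~\ref{LEM:cover} gives $\max_a q_m(a) \geq h - \ell^{-m} \log \# \mc A$.
Let $K$ be as in Definition~\ref{DEF:primitive}.
Given $m$ and a letter $b$, choose $s = s_1 \cdots s_{\ell^K} \in \vartheta^K(b)$ containing a letter at which $q_m$ is largest.
We have $\vartheta^m(s) \subseteq \vartheta^{m+K}(b)$, and $\# \vartheta^m(s) = \prod_i \# \vartheta^m(s_i)$ because $\vartheta$ has constant length.
Hence
\[
    \ell^K q_{m+K}(b) \geq \sum_{i=1}^{\ell^K} q_m(s_i) \geq h - \ell^{-m} \log \# \mc A + (\ell^K - 1) \min_{a} q_m(a).
\]
Taking the minimum over $b$ and then the lower limit in $m$, we get $\ell^K \mu \geq h + (\ell^K - 1)\mu$, that is, $\mu \geq h$.
\end{proof}

\end{document}
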